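\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^{s}}
\def\LZ{{\mathfrak L}^s_Z}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the strong maximum principle\\ for fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the strong maximum principle of Musina and Nazarov, which covers
the Dirichlet, Restricted and Semirestricted Laplacians of order $s\in(0,1)$. All its conclusions
follow from one mean value inequality, obtained by testing with the dilates of a radial bump function.

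\medskip
\footnotesize
\noindent
\textbf{2020 Mathematics Subject Classification:} 35R11; 35B50.
\end{abstract}

\section{Introduction}

This paper contains a short proof of the strong maximum principle of Musina and Nazarov
\cite[Theorem 4.1]{MN}. At the points of a domain $\Omega\subseteq\R^n$, $n\ge1$, the operators
involved have the form
$$
C_{n,s}\cdot{\rm P.V.}\int\limits_{U}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad
s\in(0,1),\quad C_{n,s}=\frac{s2^{2s}\Gamma(\frac n2+s)}{\pi^{\frac n2}\Gamma(1-s)},
$$
with $U\supseteq\Omega$ open. One has $U=\R^n$ for the {\em Dirichlet Laplacian} $\Ds$ and for the
{\em Semirestricted Neumann Laplacian}, and $U=\Omega$ for the {\em Restricted Neumann}
(or {\em Regional}) {\em Laplacian}.

The precise setting is that of \cite{MN}. Given two open sets $U_1,U_2\supseteq\Omega$, let
$$
U=U_1\cup U_2,\qquad Z=(U_1\times U_2)\cup(U_2\times U_1),\qquad \omega(x)=\frac1{1+|x|^{n+2s}}.
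$$
The space $X^s(\Omega;Z)$ consists of the measurable functions $u$ on $U$ with $u\omega\in L^1(U)$ and
$u\in H^s_{\rm loc}(\Omega)$. For such $u$ and for $\f\in{\cal C}^\infty_0(\Omega)$ one sets
\begin{equation}\label{eq:def}
\langle\LZ u,\f\rangle=\frac{C_{n,s}}2\iint\limits_{Z}
\frac{(u(x)-u(y))(\f(x)-\f(y))}{|x-y|^{n+2s}}\,dxdy,
\end{equation}
and ``$\LZ u\ge0$ in $\Omega$'' means that (\ref{eq:def}) is nonnegative whenever $\f\ge0$.
The result, stated below as Theorem \ref{T:mp}, has three parts: in $\Omega$, a nonconstant supersolution is
locally bounded from below, is lower semicontinuous, and stays strictly above $\inf_Uu$.
No sign condition or lower bound is imposed on $u$.

The proof in \cite{MN}, modelled on \cite{IMS}, obtains the first two parts from a Caccioppoli inequality,
the Sobolev inequality and a De Giorgi iteration adapted from \cite{DKP}. The third part comes from
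comparison with a barrier of \cite{RoS}. Later, strict positivity was proved for very general kernels
by Jarohs and Weth \cite{JW}, by comparison arguments, and for locally bounded distributional
supersolutions by Abatangelo, Fall and Temgoua \cite[Proposition 1.7]{AFT}, by means of the Green function and the
Poisson kernel of a ball. Both results assume $u\ge0$ and concern the third part only.

The closest predecessor of our argument is Silvestre's mean value inequality for $\Ds$
\cite[Section 2]{Sil}, see also \cite[Section 4]{DGK}. Its kernel is the fractional Laplacian of a
regularized fundamental solution. It is recalled in the Appendix of \cite{MN}, with the comment that it needs
$n>2s$ and does not readily carry over to the other operators.

We keep Silvestre's idea of comparing $u$ with its convolutions with a positive kernel, and add two observations.
First, the fundamental solution is not needed. If $\eta$ is any radially decreasing bump function,
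then {\em the average of $\Ds\eta$ over the ball of radius $|x|$} is a mean value kernel, for all $n$ and $s$,
and it is positive by antisymmetry. Second, for $U\ne\R^n$ the mean value inequality acquires just one error
term, which involves only $u^-$ and is controlled by Young's convolution inequality. Thus the proof requires no
energy estimate, Sobolev inequality, barrier, comparison principle or explicit potential theory.
It does use the symmetries of $|x-y|^{-n-2s}$, so it does not give the extension to
measurable coefficients suggested in the Introduction of \cite{MN}.

Some further devices are borrowed. Extension by zero, which turns a regional operator into $\Ds$ plus a potential,
is used in \cite{JW,AFT}. Integrals over balls of the fractional Laplacian of a radial function
appear in the symmetrization method of \cite{FV}. A different kernel generated by a bump function, through the
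Caffarelli--Silvestre extension, is constructed in \cite{ABG}. Integration over dilations is familiar from
Calder\'on's reproducing formula, and the proof of Lemma \ref{L:bound} is the usual integrability bootstrap.
The representative (\ref{eq:rep}) is the customary one in potential theory, see for instance \cite{KKP}.

\medskip

Section 2 moves the operator onto the test function and constructs the kernel. The mean value inequality
and the local lower bound are derived in Section 3, and the theorem in Section 4.
The Appendix shows that the hypothesis $u\in H^s_{\rm loc}(\Omega)$ can be dropped.

\bigskip
{\small
\noindent{\bf Notation.}
Functions on $U$ are extended by zero to $\R^n$. Infima and suprema are essential ones, and
``nonconstant'' means not a.e.\ equal to a constant. We write $u^-=\max\{-u,0\}$, and $\chi_G$ is the indicator
function of $G$. Open balls are denoted by $B_r(x)$, with $B_r=B_r(0)$, and
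$$
\Omega_r=\{x~|~\overline{B_r(x)}\subset\Omega\},\qquad f_r(x)=r^{-n}f(x/r)\quad\text{for a function $f$ on $\R^n$}.
$$
The sets $\Omega_r$ are open and exhaust $\Omega$. Of the condition $u\in H^s_{\rm loc}(\Omega)$ we only use that
$(u(x)-u(y))^2|x-y|^{-n-2s}$ is integrable on $G\times G$ for $G\Subset\Omega$.
Positive constants $c$ may depend on $n$, $s$, the function $\eta$ fixed in Section 2, and the arguments displayed.
\par}

\section{Preliminaries}

For $\f\in{\cal C}^\infty_0(\R^n)$ and $\eps>0$ consider the truncated integrals
$$
D^\eps\f(x)=C_{n,s}\!\!\int\limits_{|x-y|>\eps}\!\!\frac{\f(x)-\f(y)}{|x-y|^{n+2s}}\,dy
=\frac{C_{n,s}}2\int\limits_{|z|>\eps}\frac{2\f(x)-\f(x+z)-\f(x-z)}{|z|^{n+2s}}\,dz.
$$
The last numerator is at most $c(\f)\min\{1,|z|^2\}$ in absolute value. Hence the functions $D^\eps\f$ are uniformly
bounded and converge uniformly, as $\eps\to0$, to the continuous function $\Ds\f$.
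Using the first expression for large $|x|$, we get
\begin{equation}\label{eq:decay}
|D^\eps\f|+|\Ds\f|\le c(\f)\,\omega\qquad\text{in $\R^n$.}
\end{equation}
The operators $\LZ$ and $\Ds$ differ by the {\em killing measure} of $U$, with density
$$
M(x)=C_{n,s}\int\limits_{\R^n\setminus U}\frac{dy}{|x-y|^{n+2s}},\qquad x\in\Omega.
$$
This function is nonnegative and locally bounded in $\Omega$. We set $M=0$ outside $\Omega$.

\begin{Lemma}\label{L:parts}
If $u\in X^s(\Omega;Z)$ and $\f\in{\cal C}^\infty_0(\Omega)$, then the integral (\ref{eq:def}) converges absolutely and
$$
\langle\LZ u,\f\rangle=\int\limits_{U}u\,\big(\Ds\f-M\f\big)\,dx.
$$
\end{Lemma}

\proof
The integrand $g(x,y)$ in (\ref{eq:def}) is symmetric, and it vanishes unless $x$ or $y$ lies in
$S={\rm supp}\,\f$. As $S\subset U_1\cap U_2$, we may replace $Z$ by $U\times U$.
Take an open set $G$ with $S\subset G\Subset\Omega$. Then $g\in L^1(G\times G)$ by the Cauchy--Schwarz
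inequality, while $|g(x,y)|\le c(\f,G)(|u(x)|+|u(y)|)\,\omega(y)$ on $S\times(U\setminus G)$.
So $g\in L^1(U\times U)$.

Let $0<\eps<{\rm dist}(S,\partial G)$. By symmetry,
$$
\frac{C_{n,s}}2\!\!\iint\limits_{\substack{U\times U\\|x-y|>\eps}}\!\! g\,dxdy
=\int\limits_Uu(x)\Big(C_{n,s}\!\!\int\limits_{U\setminus B_\eps(x)}\!\!\frac{\f(x)-\f(y)}{|x-y|^{n+2s}}\,dy\Big)dx
=\int\limits_Uu\,\big(D^\eps\f-M\f\big)\,dx.
$$
Fubini's theorem applies because the inner integral, taken with absolute values, is at most
$c(\f,\eps)\,\omega(x)$. Now let $\eps\to0$, using (\ref{eq:decay}) and dominated convergence.
\QED

Fix a nonzero radial function $\eta\in{\cal C}^\infty_0(B_1)$, nonnegative and nonincreasing in $|x|$, and put
$$
\psi=\Ds\eta,\qquad \gamma(x)=\int\limits_0^1\psi(\tau x)\,\tau^{n-1}d\tau .
$$
The next lemma is the key point of the proof.

\begin{Lemma}\label{L:kernel}
The function $\gamma$ is continuous, $0<\gamma(x)\le c\,\omega(x)$ for $x\neq0$, and
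\begin{equation}\label{eq:scales}
\gamma_\eps-\gamma_r=\int\limits_\eps^r\psi_t\,\frac{dt}t\qquad\text{for $0<\eps<r$.}
\end{equation}
\end{Lemma}

\proof
Since $\psi$ is bounded and continuous, so is $\gamma$. The substitution $\tau=r/t$ gives
$\gamma_r=\int_r^\infty\psi_t\,\frac{dt}t$, whence (\ref{eq:scales}).

Let $\rho=|x|>0$. As $\psi$ is radial, polar coordinates give $n|B_\rho|\,\gamma(x)=\int_{B_\rho}\psi\,dy$.
In the double integral $\int_{B_\rho}D^\eps\eta\,dy$, the contribution of $B_\rho\times B_\rho$
vanishes by antisymmetry. In the remaining part the integrand is nonnegative, because $\eta$ is radially nonincreasing.
Letting $\eps\to0$, we obtain by monotone convergence
\begin{equation}\label{eq:flux}
n|B_\rho|\,\gamma(x)=C_{n,s}\int\limits_{B_\rho}\ \int\limits_{\R^n\setminus B_\rho}
\frac{\eta(y)-\eta(z)}{|y-z|^{n+2s}}\,dz\,dy.
\end{equation}
The integrand is positive for $y$ near $0$ and $|z|>1$, so $\gamma(x)>0$. If $\rho\ge2$, then $\eta(z)=0$,
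only the points $y\in B_1$ contribute, and $|y-z|\ge|z|/2$ for them. The right-hand side is then at most
$c\rho^{-2s}$, that is, $\gamma(x)\le c|x|^{-n-2s}$.
\QED

From now on $\eta$ is multiplied by a positive constant, so that $\int_{\R^n}\gamma\,dx=1$.

We shall use two textbook facts, see \cite[Proposition 8.9 and Theorem 8.15]{Fo}. One is Young's inequality:
$\|f*g\|_{L^q}\le\|f\|_{L^a}\|g\|_{L^b}$ if $a,b,q\in[1,\infty]$ and $1+\frac1q=\frac1a+\frac1b$.
The other is that, for a kernel $\gamma$ with $|\gamma|\le c\,\omega$ and integral $1$, one has
$\gamma_r*f\to f$ as $r\to0$ at each Lebesgue point of $f\in L^1(\R^n)$.

If only $u\omega\in L^1(\R^n)$, we still have that
\begin{equation}\label{eq:approx}
\text{$\gamma_r*u$ is continuous,\quad and\quad
$\lim_{r\to0}\gamma_r*u(x)=u(x)$ at each Lebesgue point $x$ of $u$.}
\end{equation}
Continuity follows by dominated convergence. For the limit take $f=u\chi_{B_1(x)}$, and note that
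$\gamma_r*(u-f)(x)=O(r^{2s})$, since $\gamma_r(z)\le c\,r^{2s}|z|^{-n-2s}$.

\section{Pointwise estimates for $\LZ$-superharmonic functions}

The error term in the mean value inequality has the kernel
$$
K=\int\limits_0^1t^{2s-1}\eta_t\,dt,\qquad\text{so that}\qquad r^{2s}K_r=\int\limits_0^rt^{2s-1}\eta_t\,dt.
$$
The function $K$ is nonnegative and integrable, and it vanishes outside $B_1$.

\begin{Lemma}\label{L:mean}
Let $u\in X^s(\Omega;Z)$ satisfy $\LZ u\ge0$ in $\Omega$. Then, for every $r>0$,
\begin{equation}\label{eq:mean}
u\ \ge\ \gamma_r*u-r^{2s}K_r*(Mu^-)\qquad\text{a.e.\ in $\Omega_r$.}
\end{equation}
\end{Lemma}

\proof
Let $x\in\Omega_r$ be a Lebesgue point of $u$. For $0<t\le r$, the function $\f=\eta_t(x-\cdot)$ is nonnegative
and belongs to ${\cal C}^\infty_0(\Omega)$. By scaling, $\Ds\f=t^{-2s}\psi_t(x-\cdot)$. So Lemma \ref{L:parts} gives
$$
\psi_t*u(x)\ \ge\ t^{2s}\,\eta_t*(Mu)(x)\ \ge\ -t^{2s}\,\eta_t*(Mu^-)(x).
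$$
Integrate over $t\in(\eps,r)$ against $dt/t$. For these $t$ we have $|\psi_t(x-y)|\le c(x,\eps,r)\,\omega(y)$ by
(\ref{eq:decay}), so Fubini's theorem and (\ref{eq:scales}) yield
$$
\gamma_\eps*u(x)-\gamma_r*u(x)\ \ge\ -r^{2s}K_r*(Mu^-)(x).
$$
It remains to let $\eps\to0$ and use (\ref{eq:approx}).
\QED

\begin{Lemma}\label{L:bound}
Under the same assumptions, $u^-\in L^\infty_{\rm loc}(\Omega)$.
\end{Lemma}

\proof
Fix an integer $N>\max\{1,\frac n{2s}\}$ and let $a=\frac N{N-1}$. By Minkowski's inequality,
$$
\|K\|_{L^a}\le\|\eta\|_{L^a}\int\limits_0^1t^{2s-1-\frac nN}\,dt<\infty.
$$
Given open sets $G\Subset G'\Subset\Omega$ and $0<r<{\rm dist}(G,\partial G')$, we read from (\ref{eq:mean}) that
$$
u^-\le|\gamma_r*u|+r^{2s}K_r*(\chi_{G'}Mu^-)\qquad\text{a.e.\ in $G$.}
$$
Here $\gamma_r*u$ is bounded on $G$ and $M$ is bounded on $G'$. Thus Young's inequality shows that
$$
u^-\in L^{N/j}_{\rm loc}(\Omega)\quad\Longrightarrow\quad u^-\in L^{N/(j-1)}_{\rm loc}(\Omega),
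\qquad j=N,N-1,\dots,1,
$$
where $N/0=\infty$. Since $u^-\in L^1_{\rm loc}(\Omega)$, we reach $L^\infty_{\rm loc}(\Omega)$ in $N$ steps.
\QED

\section{Main results}

As in \cite{MN}, the pointwise assertions refer to a representative of $u$, which may take the value $+\infty$. We use
\begin{equation}\label{eq:rep}
u_*(x)=\lim_{\rho\to0}\ \inf_{B_\rho(x)}u,\qquad x\in\Omega.
\end{equation}

\begin{Theorem}[Musina and Nazarov]\label{T:mp}
Let $u\in X^s(\Omega;Z)$ be nonconstant on $U=U_1\cup U_2$, and let $\LZ u\ge0$ in $\Omega$.
Then $u=u_*$ at every Lebesgue point of $u$ in $\Omega$, hence a.e.\ in $\Omega$.
This representative is locally bounded from below and lower semicontinuous in $\Omega$, and
$$
u_*(x)>\inf_{U}u\qquad\text{for all $x\in\Omega$.}
$$
\end{Theorem}

\proof
The sets $\{u_*>\lambda\}$ are open by (\ref{eq:rep}), so $u_*$ is lower semicontinuous. It is locally bounded
from below by Lemma \ref{L:bound}. It is also clear from (\ref{eq:rep}) that
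\begin{equation}\label{eq:minorant}
\text{if $h$ is continuous and $u\ge h$ a.e.\ near $x$, then $u_*(x)\ge h(x)$.}
\end{equation}

Let $x\in\Omega$ be a Lebesgue point of $u$. Then $u_*(x)\le u(x)$, because the infimum over a ball does not
exceed the average. By Lemma \ref{L:bound}, there is a constant $A$ such that $Mu^-\le A$ a.e.\ in some ball
$B_{2R}(x)\Subset\Omega$. For $r<R$, inequality (\ref{eq:mean}) gives
$u\ge\gamma_r*u-A\|K\|_{L^1}r^{2s}$ a.e.\ in $B_R(x)$. By (\ref{eq:minorant}) and (\ref{eq:approx}),
$$
u_*(x)\ \ge\ \gamma_r*u(x)-A\|K\|_{L^1}r^{2s}\ \longrightarrow\ u(x)\qquad\text{as $r\to0$.}
$$
Hence $u_*(x)=u(x)$.

Finally, let $x\in\Omega$ be arbitrary and $m=\inf_Uu$. Since $u_*(x)>-\infty$, we may suppose that $m$ is finite.
The function $v=(u-m)\chi_U$ belongs to $X^s(\Omega;Z)$, and $\LZ v=\LZ u\ge0$ by (\ref{eq:def}).
Choose $r$ with $x\in\Omega_r$. As $v^-=0$ a.e., Lemma \ref{L:mean} gives $u\ge m+\gamma_r*v$ a.e.\ in $\Omega_r$.
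By (\ref{eq:minorant}),
\begin{equation}\label{eq:strict}
u_*(x)-m\ \ge\ \int\limits_U\gamma_r(x-y)\,(u(y)-m)\,dy.
\end{equation}
The integral is positive, because $\gamma_r>0$ a.e.\ and $u$ is nonconstant.
\QED

The choices $U_1=U_2=\R^n$; $U_1=\Omega$, $U_2=\R^n$; and $U_1=U_2=\Omega$ give, respectively, the
Dirichlet, Semirestricted and Restricted Laplacians. So we recover the corollaries in \cite[Section 4]{MN}.

\begin{Corollary}[Dirichlet and Semirestricted Laplacians]
Suppose that $u\in H^s_{\rm loc}(\Omega)$, $u\omega\in L^1(\R^n)$, and $u$ is a supersolution in $\Omega$ for either
operator. Then $u_*$ is a lower semicontinuous representative of $u$ in $\Omega$, locally bounded from below.
Unless $u$ is constant on $\R^n$, one has $u_*>\inf_{\R^n}u$ throughout $\Omega$.
\end{Corollary}

\begin{Corollary}[Restricted Laplacian]
Suppose that $u\in H^s_{\rm loc}(\Omega)$, $u\omega\in L^1(\Omega)$, and $u$ is a supersolution in $\Omega$ for the
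Restricted Laplacian. Then $u_*$ is a lower semicontinuous representative of $u$, locally bounded from below.
Unless $u$ is constant on $\Omega$, one has $u_*>\inf_{\Omega}u$ throughout $\Omega$.
\end{Corollary}

\begin{Remark}
The proof is quantitative. For $\rho\ge2$ the right-hand side of (\ref{eq:flux}) is also at least $c\rho^{-2s}$, since
$|y-z|\le2|z|$. Moreover $\gamma(0)=\psi(0)/n>0$, since $\eta$ attains its maximum at $0$. Hence $\gamma\ge c\,\omega$,
and for finite $m=\inf_Uu$ we get from (\ref{eq:strict}) the weak Harnack inequality
$$
u_*(x)-m\ \ge\ c\,r^{2s}\int\limits_U\frac{u(y)-m}{r^{n+2s}+|x-y|^{n+2s}}\,dy,\qquad x\in\Omega_r.
$$
\end{Remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{Theorem}{0}\setcounter{equation}{0}

Since only smooth test functions were used, the argument applies to distributional supersolutions.
For $U=\R^n$ and $n>2s$ the following statement is due to Silvestre \cite{Sil}, see \cite[Proposition A.1]{MN}.

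\begin{Proposition}
Let $n\ge1$ and $s\in(0,1)$. Assume that $u$ is nonconstant on $U$, $u\omega\in L^1(U)$, and
\begin{equation}\label{eq:distr}
\int\limits_Uu\,\big(\Ds\f-M\f\big)\,dx\ge0\qquad\text{for all nonnegative $\f\in{\cal C}^\infty_0(\Omega)$.}
\end{equation}
Then all the conclusions of Theorem \ref{T:mp} hold.
\end{Proposition}

\proof
In Lemmas \ref{L:mean} and \ref{L:bound}, the assumptions $u\in H^s_{\rm loc}(\Omega)$ and $\LZ u\ge0$ served only to
obtain (\ref{eq:distr}). Further, Lemma \ref{L:parts} applied to $\chi_U$ shows that the integral in (\ref{eq:distr})
is unchanged when a constant is subtracted from $u$ on $U$. So the proof of Theorem \ref{T:mp} applies, with
(\ref{eq:distr}) as the hypothesis on both $u$ and $v$.
\QED

\end{document}
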